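\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BDED}{$\tau$-BDED}
\DeclareMathOperator{\opt}{opt}

\title{Slots and Remainders: A Short Proof of the Dichotomy\\
for Bounded-Density Edge Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed rational $\tau\ge 0$, the problem $\tau$-\textsc{Bounded-Density
Edge Deletion} (\BDED) asks how many edges must be deleted from a graph before
every vertex set $S$ spans at most $\tau|S|$ edges. Bentert et al.\ [arXiv 2026]
determined its complexity for every~$\tau$:
\begin{enumerate}
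\item It has a polynomial-time algorithm when $\tau<2/3$ or $2\tau\in\N$, and an
almost-linear-time algorithm when $\tau\in\N$.
\item It is NP-hard for all other values of $\tau$.
\end{enumerate}
We give a short proof of this theorem. The half-integral case is a single
maximum matching computation. For hardness above density one, both gadgets and
all their orientations are read off from the fractional parts of
$\tau,2\tau,3\tau,\dots$, and one identity verifies them.
\end{abstract}

\section{Introduction}

The density of a graph is its ratio of edges to vertices. Call a graph
\emph{$\tau$-sparse} if none of its subgraphs has density above~$\tau$. It has
long been known that flows can test this property efficiently~\cite{PQ82}.
Bazgan, Nichterlein, and Vazquez Alferez~\cite{BNV25} asked how hard it is to
\emph{make} a graph $\tau$-sparse with the fewest edge deletions. This is the
problem \BDED. They settled several values of~$\tau$, and Bentert, Breitkopf,
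Froese, Herrmann, and Nichterlein~\cite{BBFHN26} then settled all of them.

\begin{theorem}[Bentert et al.~\cite{BBFHN26}]\label{thm:main}
Fix a rational $\tau\ge0$. The problem \BDED{} has a polynomial-time algorithm
when $2\tau\in\N$ or $\tau<2/3$, and it is NP-hard for every other~$\tau$. For
$\tau\in\N$, it has a randomized algorithm running in $O(m^{1+o(1)})$ time on
graphs with $m$ edges.
\end{theorem}

Our contribution is a simpler proof of the whole theorem. It departs from the
original in three places.

For half-integral~$\tau$, the original proof introduces a transshipment problem,
proves integrality and scaling lemmas for it, reduces it to \textsc{General
Factors}, and calls an algorithm for maximum general factors. We instead add $m$
edges to the bipartite graph that certifies sparsity via Hall's theorem, and
compute an ordinary maximum matching.

For hardness with $\tau=p/q>1$, the original vertex gadget combines an existence
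theorem for balanced graphs with LP duality and a lemma on shifting orientations
around a cycle. The original edge gadget is grown greedily for a density between
one and two, reoriented along a specially chosen path, and then lifted to
density~$\tau$. We replace all of this by identity~\eqref{eq:key}. Applied to a
cycle it gives the vertex gadget, and applied to a path it gives the edge gadget
with both of its orientations. The extra edges of the path may end anywhere in a
neighboring vertex gadget, so no case analysis is needed to place them.

For hardness with $\tau<1$, one reduction covers the whole range, including
$\tau=2/3$, which previously needed a separate result.

\paragraph{Related Work.}
We know of no proof of Theorem~\ref{thm:main} besides that of~\cite{BBFHN26}.
Other recent papers~\cite{CCK25,MPP26,RBHN26} concern vertex deletion. The
machinery of~\cite{BBFHN26} also yields a second theorem, on treewidth, which is
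not our subject.

Several of our ingredients are borrowed. The flow network of
Section~\ref{sec:integral} is the one in~\cite{BBFHN26}. Reducing from
\textsc{Vertex Cover} by joining dense gadgets with paths goes back
to~\cite{BNV25}, and the idea of a path with extra edges whose surplus of $1/q$
can be moved to either end is from~\cite{BBFHN26}. Our vertex gadget, a cycle
with evenly spread chords, is in the spirit of the balanced graphs of Ruci\'nski
and Vince~\cite{RV86}, although we do not use their theorem.
Lemma~\ref{lem:slots} is a form of Hakimi's orientation theorem~\cite{Hak65};
see also Charikar~\cite{Cha00}. Joining two twin vertices, as in
Section~\ref{sec:half}, is the standard way to reduce matroid parity in
transversal matroids to matching; see Tong, Lawler, and Vazirani~\cite{TLV82}.
Finally, the partition problem behind Theorem~\ref{thm:below} is known to be
NP-hard~\cite{DF85}, and our reduction is a local replacement in the style of
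Kirkpatrick and Hell~\cite{KH83}.

\paragraph{Organization.}
Section~\ref{sec:prelim} characterizes sparse graphs and lists the results we
use without proof. Sections~\ref{sec:integral} and~\ref{sec:half} contain the
algorithms, Section~\ref{sec:hard} the two reductions, and
Section~\ref{sec:concl} some closing remarks.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$. Graphs are simple and undirected, and $n$ and $m$
count the vertices and edges of the input graph $G=(V,E)$. We discard isolated
vertices of the input, so $n\le 2m$.

\begin{center}
\begin{tabular}{@{}ll@{}}
\multicolumn{2}{@{}l}{$\tau$-\textsc{Bounded-Density Edge Deletion} (\BDED)}\\
\textbf{Input:} & A graph $G$ and a budget $k\in\N$.\\
\textbf{Question:} & Can $G$ be made $\tau$-sparse by deleting at most $k$ edges?
\end{tabular}
\end{center}
Let $\opt(G)$ be the largest size of a set $K\subseteq E$ for which $(V,K)$ is
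$\tau$-sparse. The answer is yes exactly when $\opt(G)\ge m-k$.

\paragraph{Orientations and Slots.}
A \emph{fractional orientation} splits each edge between its two endpoints into
non-negative shares that sum to~$1$. The \emph{indegree} of a vertex is the sum
of the shares it receives, so the indegrees add up to the number of edges.

Let $\tau=p/q$ with integers $p\ge0$ and $q\ge1$, not necessarily coprime. The
bipartite \emph{slot graph} $B$ has $q$ \emph{copies} of each edge of~$G$ on one
side and $p$ \emph{slots} for each vertex of~$G$ on the other. Every copy of an
edge $uv$ is adjacent to all slots of $u$ and of~$v$.

\begin{lemma}\label{lem:slots}
For $K\subseteq E$, the following are equivalent.
\begin{enumerate}
\item[(i)] $(V,K)$ is $\tau$-sparse.
\item[(ii)] Some matching in $B$ covers all copies of the edges in $K$.
\item[(iii)] $(V,K)$ has a fractional orientation with all indegrees at
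most~$\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii): Take a set $A$ of copies of edges in~$K$, and let $S$ be
the set of endpoints of these edges. Then $A$ has $p|S|$ neighbors in~$B$, and
$|A|\le q\cdot\tau|S|=p|S|$. So Hall's theorem applies.

(ii)$\Rightarrow$(iii): Give $v$ a share $1/q$ of $e\in K$ for each copy of $e$
that is matched to a slot of~$v$.

(iii)$\Rightarrow$(i): The edges inside a vertex set $S$ give all their shares
to~$S$, which receives at most $\tau|S|$ in total.
\end{proof}

Below density one there is an even more direct description.

\begin{observation}[\cite{BNV25}]\label{obs:forest}
Let $\tau<1$ and $q=\lfloor 1/(1-\tau)\rfloor$. The $\tau$-sparse graphs are the
forests whose trees have at most $q$ vertices. In particular, replacing $\tau$
by $1-1/q$ does not change the problem.
\end{observation}

\begin{proof}
A cycle has density $1$. A tree on $t$ vertices has density $1-1/t$, which is at
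most $\tau$ exactly when $t\le q$. Conversely, each subgraph of a forest as
described is a disjoint union of trees with at most $q$ vertices, and so has
density at most~$\tau$.
\end{proof}

\paragraph{Known Results.}
Apart from Hall's theorem and the existence of integral maximum flows for
integral capacities, we use only the following facts.
\begin{itemize}
\item A maximum matching can be found in polynomial time~\cite{Edm65}.
\item In a network with $m$ arcs and polynomially bounded integral capacities, a
maximum flow can be found in randomized $m^{1+o(1)}$ time~\cite{CKLPGS22}.
\item \textsc{Vertex Cover} is NP-hard on graphs of maximum degree
three~\cite{GJS76}.
\item For each $q\ge3$, \textsc{Exact Cover by $q$-Sets} is NP-hard. Here one is
given a family $\mathcal C$ of $q$-element subsets of a set~$X$ and asks whether
some subfamily partitions~$X$. (Start from \textsc{3-Dimensional
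Matching}~\cite{Kar72} and replace each element of the third class by $q-2$
clones, in the ground set and in every triple containing it.)
\end{itemize}

\section{Warm Up: Integral Densities via Flow}\label{sec:integral}

\begin{theorem}\label{thm:integral}
For $\tau\in\N$, one can compute $\opt(G)$ in randomized $O(m^{1+o(1)})$ time.
\end{theorem}

\begin{proof}
Assume $\tau\le m$, since otherwise $\opt(G)=m$. Build a network on
$\{s,t\}\cup E\cup V$ with arcs of capacity~$1$ from $s$ to each edge and from
each edge to its endpoints, and an arc of capacity~$\tau$ from each vertex
to~$t$. An integral flow of value $j$ assigns $j$ edges to one endpoint each,
with at most $\tau$ edges per vertex. This is condition~(ii) of
Lemma~\ref{lem:slots} for $p=\tau$ and $q=1$. Hence the maximum flow value is
$\opt(G)$, and the network has $O(m)$ arcs.
\end{proof}

\section{Half-Integral Densities via Matching}\label{sec:half}

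For $q=2$, an edge counts only if both of its copies find a slot. To express
this, we let the two copies of a deleted edge be matched to each other.

\begin{theorem}\label{thm:half}
For $2\tau\in\N$, one can compute $\opt(G)$ in polynomial time.
\end{theorem}

\begin{proof}
Take the slot graph $B$ for $p=2\tau$ and $q=2$. Obtain $B^+$ by joining the two
copies $e',e''$ of each $e\in E$. We claim that a maximum matching of $B^+$ has
size $m+\opt(G)$.

``$\ge$'': Let $(V,K)$ be $\tau$-sparse. Match the $2|K|$ copies of edges in $K$
to slots by Lemma~\ref{lem:slots}, and add $e'e''$ for each $e\notin K$. This is
a matching of size $m+|K|$.

``$\le$'': Let $M$ be a matching of~$B^+$. Each edge of $M$ meets exactly one
pair $\{e',e''\}$. Let $K$ consist of those $e$ whose pair meets two edges
of~$M$, so that $|M|\le m+|K|$. Both copies of every $e\in K$ are matched to
slots, and so $|K|\le\opt(G)$ by Lemma~\ref{lem:slots}.
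\end{proof}

\section{NP-hardness Results}\label{sec:hard}

\paragraph{Case $\tau<1$.}
We represent each element of an exact cover instance by a star that needs
exactly one more vertex. Each set becomes a path that either stays whole or
gives one vertex to each of its elements.

\begin{theorem}\label{thm:below}
For every integer $q\ge3$, \BDED{} with $\tau=1-1/q$ is NP-hard.
\end{theorem}

\begin{proof}
Let $(X,\mathcal C)$ be an instance of \textsc{Exact Cover by $q$-Sets}. We may
assume that $q$ divides $|X|$ and that $q|\mathcal C|\ge|X|$. The graph $G$
consists of
\begin{itemize}
\item for each $x\in X$, a star $S_x$ with center $x$ and $q-2$ leaves,
\item for each $C\in\mathcal C$, a path $P_C$ on the $q$ vertices $(C,x)$ with
$x\in C$, and
\item an edge between $x$ and $(C,x)$ whenever $x\in C$.
\end{itemize}
Set $k=m-(n-n/q)$, which equals $q|\mathcal C|-|X|/q\in\N$. A spanning forest
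has at least $n-n/q$ edges exactly when it has at most $n/q$ trees. So, by
Observation~\ref{obs:forest}, $(G,k)$ is a yes-instance exactly when $V(G)$
splits into connected parts of exactly $q$ vertices. We show that such a
partition exists if and only if there is an exact cover.

``$\Leftarrow$'': Given an exact cover, add to each star $S_x$ the vertex
$(C,x)$, where $C$ is the set covering~$x$. The paths of the unused sets are the
remaining parts.

``$\Rightarrow$'': A leaf lies in the same part as its only neighbor. Hence the
part of $x$ consists of $S_x$ and one more vertex, necessarily of the form
$(C,x)$. Say that $x$ \emph{picks}~$C$. Every other part is connected and avoids
the stars, so it lies within a path~$P_C$ and, having $q$ vertices, is all
of~$P_C$. Thus, if $C$ is picked, then every vertex of $P_C$ shares its part
with a star, that is, all elements of $C$ pick~$C$. Each element picks exactly
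one set, so the picked sets partition~$X$.
\end{proof}

\paragraph{Case $\tau>1$.}
Let $\tau=p/q>1$ be in lowest terms with $q\ge3$. For integers $i$, define
\[
r_i=i\tau-\lfloor i\tau\rfloor
\qquad\text{and}\qquad
c_i=\lfloor i\tau\rfloor-\lfloor (i-1)\tau\rfloor-1 .
\]
Both sequences have period~$q$. We have $0\le r_i\le 1-1/q$, and $\tau>1$ gives
$0\le c_i<\tau<p$.

Each gadget is a cycle or a path $w_0,w_1,w_2,\dots$ in which every vertex
$w_i$, except for the ends of the path, \emph{owns} $c_i$ further incident
edges. For a \emph{shift} $\sigma\in\{0,1/q\}$, we orient it by the following
rule.
\begin{quote}
The edge $w_iw_{i+1}$ gives $r_i+\sigma$ to $w_i$ and $1-r_i-\sigma$ to
$w_{i+1}$. Each owned edge goes entirely to its owner.
\end{quote}
All shares lie in $[0,1]$, and every $w_i$ other than the ends of the path has
indegree
\begin{equation}\label{eq:key}
(1-r_{i-1}-\sigma)+c_i+(r_i+\sigma)\;=\;i\tau-(i-1)\tau\;=\;\tau .
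\end{equation}

\begin{lemma}[vertex gadget]\label{lem:cycle}
There is a graph $H$ on $pq$ vertices with a fractional orientation in which all
indegrees equal $\tau$ and some edge $f$ goes entirely to one endpoint~$x$. In
particular, $H$ has $\tau|V(H)|$ edges.
\end{lemma}

\begin{proof}
Take a cycle with vertices $w_i$ indexed modulo~$pq$, and let $w_i$ own edges to
the $c_i$ vertices that follow $w_{i+1}$. Each edge leads between $1$ and
$p<pq/2$ steps forward, so the graph is simple. Apply the rule with $\sigma=0$.
Since $r_0=0$, the edge $f=w_0w_1$ goes entirely to $x=w_1$.
\end{proof}

As $p$ and $q$ are coprime, we can fix $\ell\ge1$ with $\ell p\equiv-1\pmod q$,
that is, $r_\ell=1-1/q$.

\begin{lemma}[edge gadget]\label{lem:path}
Let $W$ consist of a path $w_0,\dots,w_{\ell+1}$ and, for $1\le i\le\ell$, of
$c_i$ edges from $w_i$ to vertices off the path. For either end $z$ of the path,
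$W$ has a fractional orientation in which $w_1,\dots,w_\ell$ have
indegree~$\tau$, the end $z$ has indegree~$1/q$, and all other vertices have
indegree~$0$. In particular, $W$ has $\tau\ell+1/q$ edges.
\end{lemma}

\begin{proof}
Let $w_i$ own its $c_i$ edges leaving the path, and apply the rule. Then $w_0$
receives $r_0+\sigma=\sigma$, and $w_{\ell+1}$ receives
$1-r_\ell-\sigma=1/q-\sigma$. Choose $\sigma=1/q$ if $z=w_0$, and $\sigma=0$
otherwise (see Figure~\ref{fig:path}).
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{l|ccccccccc}
 & w_0 & & w_1 & & w_2 & & w_3 & & w_4\\ \hline
\sigma=0   & & 0\,|\,5 & & 3\,|\,2 & (+5) & 1\,|\,4 & & 4\,|\,1 & \\
\sigma=1/5 & & 1\,|\,4 & & 4\,|\,1 & (+5) & 2\,|\,3 & & 5\,|\,0 &
\end{array}
\]
\caption{The edge gadget for $\tau=8/5$, where $\ell=3$ and
$(c_1,c_2,c_3)=(0,1,0)$. An entry $a\,|\,b$ is a path edge that gives $a$ fifths
to the left and $b$ fifths to the right, and $(+5)$ is the edge owned by~$w_2$.
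Each inner vertex collects eight fifths.}
\label{fig:path}
\end{figure}

\begin{theorem}\label{thm:above}
For every rational $\tau>1$ with $2\tau\notin\N$, \BDED{} is NP-hard.
\end{theorem}

\begin{proof}
In lowest terms, $\tau=p/q$ has $q\ge3$, so the two lemmas apply. Let $(G,k)$ be
a \textsc{Vertex Cover} instance of maximum degree three. We build a simple
graph $G'$ of linear size.
\begin{itemize}
\item For each vertex $v$, take a copy $(H_v,f_v,x_v)$ of the gadget $(H,f,x)$
of Lemma~\ref{lem:cycle}.
\item For each edge $uv$, with its endpoints in any fixed order, add a gadget
$W_{uv}$ as in Lemma~\ref{lem:path}. Its path runs from $x_u$ to $x_v$ through
$\ell$ new vertices, and the $i$th of these is also joined to any $c_i$ vertices
of $H_u-x_u$. There are enough such vertices because $c_i<p$.
\end{itemize}
The gadgets partition the edges of~$G'$. We show that $G$ has a vertex cover of
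size at most~$k$ if and only if $(G',k)$ is a yes-instance of \BDED.

``$\Rightarrow$'': Let $C$ be such a vertex cover. Orient each $H_v$ as in
Lemma~\ref{lem:cycle}. Orient each $W_{uv}$ as in Lemma~\ref{lem:path}, with
$z=x_u$ if $u\in C$ and $z=x_v$ otherwise. Now delete $f_v$ for all $v\in C$.
For $v\in C$, the vertex $x_v$ has indegree at most
\[
\tau-1+3/q\;\le\;\tau ,
\]
and all other vertices have indegree~$\tau$. By Lemma~\ref{lem:slots}, the
remaining graph is $\tau$-sparse.

``$\Leftarrow$'': Let $G'-F$ be $\tau$-sparse with $|F|\le k$. For each edge
$uv$ of~$G$, the subgraph $H_u\cup H_v\cup W_{uv}$ has $N=2pq+\ell$ vertices and
$\tau N+1/q$ edges, so it contains an edge of~$F$. For every edge of~$F$, select
one vertex of~$G$: select $v$ if the edge lies in~$H_v$, and either of $u,v$ if
it lies in~$W_{uv}$. The at most $k$ selected vertices cover all edges of~$G$.
\end{proof}

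\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:integral} and~\ref{thm:half} give the algorithms for
$\tau\in\N$ and $2\tau\in\N$. For $\tau<1$, Observation~\ref{obs:forest} lets us
replace $\tau$ by $1-1/q$. If $\tau<2/3$, then the new value is $0$ or $1/2$,
and Theorem~\ref{thm:half} applies. If $2/3\le\tau<1$, then $q\ge3$, and
Theorem~\ref{thm:below} applies. Theorem~\ref{thm:above} covers all remaining
values.
\end{proof}

\section{Conclusion}\label{sec:concl}

The proof locates the dichotomy in the number $q$ of slots that an edge
occupies. Two slots per edge can be handled by a matching. With three or more,
one deletion frees enough room for all edges at a vertex of degree three, and
this encodes \textsc{Vertex Cover} when $\tau>1$.

The algorithms inherit any progress on flows and matchings. The flow algorithm
of van den Brand et al.~\cite{BCK23} makes Theorem~\ref{thm:integral}
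deterministic. Also, $B^+$ has only $(8\tau+1)m$ edges. The randomized
almost-linear-time matching algorithm announced in a recent
preprint~\cite{OAI26} would therefore extend the $O(m^{1+o(1)})$ bound to every
fixed half-integral~$\tau$. Our proof of Theorem~\ref{thm:main} depends on
neither of these results.

\end{document}
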